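# The two-locus coalescent with recombination has no tractable sampling formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a single locus, the probability of a sample under the infinite-alleles model is given by the Ewens sampling formula. Whether a comparable formula exists for two partially linked loci has been open since the 1980s. We answer this question negatively, in three senses, for all positive mutation rates and every positive finite recombination rate. First, evaluating the two-locus sampling probability is #P-hard. Second, a polynomial-time algorithm, deterministic or Monte Carlo, that is accurate to within a factor $\exp(n^{1-\varepsilon})$ on samples of size $n$ would solve 3-SAT with $m$ clauses in time $\exp(m^{3/4+o(1)})$. By comparison, the constant estimate 1 is accurate to within $\exp(O(n\log n))$. Third, with no complexity assumption, the probability that $n$ gametes are identical is not a holonomic sequence. This last result follows from an asymptotic formula for the expected number of haplotypes, to which recombination contributes a term of order $(\log\log n)^2$.

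## 1. Introduction

Likelihood inference in population genetics requires the probability of the observed sample. For one neutral locus with infinitely many alleles, Ewens (1972) showed that this probability is a simple product. Golding (1984) derived a linear system for the corresponding probability at two recombining loci, and Ethier and Griffiths (1990a, 1990b) developed the theory of that model. No general solution of the system has been found. Likelihoods with recombination are therefore estimated by importance sampling [Griffiths and Marjoram (1996), Fearnhead and Donnelly (2001)] or, when there are few alleles, tabulated numerically [Hudson (2001), Kamm et al. (2016)].

Jenkins and Song (2010) took up the question of whether a closed form exists. They obtained the first terms of an expansion in inverse powers of the recombination rate $\rho$. The expansion has since been extended to other mutation models and to every order [Jenkins and Song (2009, 2012)] and to many loci [Bhaskar and Song (2012)]. It has also been explained by simpler stochastic processes [Jenkins, Fearnhead and Song (2015), Alberti (2023)]. Padé approximants recover the exact probability from finitely many terms, but the number of terms required grows with the sample.

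To our knowledge, no obstruction to a general formula has been proved. The hardness of minimizing the number of recombinations [Wang, Zhang and Zhang (2001)] concerns a different quantity and an unbounded number of sites.

In this paper, we show that such obstructions exist for two loci, at every fixed choice of the parameters. A two-locus sample can be viewed as a bipartite graph whose vertices are alleles and whose edges are haplotypes. A rare haplotype may be a recent recombinant, or it may have survived from a time when its two alleles were common. The second explanation is favored when many rare haplotypes share a small set of alleles. The sampling probability therefore detects dense subgraphs, which are hard to find and hard to count.

### Main results

Fix the mutation rates $\theta_A,\theta_B$ and the recombination rate $\rho$ in $(0,\infty)$. Let $q(\mathbf c)$ be the probability of an ordered sample of $n$ gametes with haplotype counts $\mathbf c=(c_{ij})$. We prove the following.

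1. Computing $q(\mathbf c)$ is #P-hard (Theorem 3.1). Unless every counting problem in #P can be solved in polynomial time, there is no formula for $q$ that can be evaluated in polynomial time.
2. Unless 3-SAT can be solved in time $\exp(m^{3/4+o(1)})$, no efficient algorithm estimates $\log q(\mathbf c)$ to within $n^{1-\varepsilon}$ (Theorem 3.2).
3. Unconditionally, the probability of a monomorphic sample satisfies no linear recurrence with polynomial coefficients (Theorem 4.2). Thus $q$ is not a finite multiple sum of hypergeometric terms, even with one allele at each locus.

The first two results concern worst-case samples with many alleles. Some such restriction is necessary, because Golding's system has polynomial size when the number of alleles is bounded. At $\rho=\infty$, where $q$ is a product of two Ewens formulas, all three obstructions disappear.

Our samples have one common type and many rare ones. For one locus, this regime was studied by Joyce and Tavaré (1995) and Fan and Wakeley (2023). Other borrowed ideas are credited where they are used.

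## 2. Preliminaries

We write $[k]=\{1,\dots,k\}$, $(x)_n=x(x+1)\cdots(x+n-1)$, $\theta=\theta_A+\theta_B$ and $\Theta=\theta+\rho$. For an array $\mathbf c$, the sum of its entries is $|\mathbf c|$, and $\mathbf e_h$ denotes a unit array. The letter $C$ denotes a positive constant that may change from line to line. It depends only on the model parameters and on the fixed exponents $\varepsilon,\delta$ below.

Polynomial time means polynomial in the sample size. If the parameters are irrational, our reductions may read their binary digits.

### 2.1. Golding's recursion

A gamete has type $(i,j)$, or type $(i,*)$ or $(*,j)$ if one locus is unspecified. The sampling probability $q$ is the stationary probability that the specified alleles show the given pattern of equalities. Leaving an allele unspecified can only increase it.

Suppose that, among $n$ gametes, $n_A$ are specified at $A$, $n_B$ at $B$ and $n_{AB}$ at both loci. Golding's recursion states that $[n(n-1)+\theta_An_A+\theta_Bn_B+\rho n_{AB}]\,q$ is the weighted sum of the probabilities of the samples obtained by

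- merging a pair of gametes that agree wherever both are specified (weight 2);
- erasing an allele that occurs only once, and deleting its gamete if nothing remains (weight $\theta_A$ or $\theta_B$);
- splitting a gamete $(i,j)$ into $(i,*)$ and $(*,j)$ (weight $\rho$).

The empty sample has probability 1. By splitting every gamete and then removing the pieces one at a time, we obtain
$$q(\mathbf c)\ge (n+1)^{-Cn}.\tag{2.1}$$

### 2.2. Moments of the haplotype frequencies

The sample consists of independent draws from a random array of population frequencies, whose margins are Poisson–Dirichlet with parameters $\theta_A$ and $\theta_B$ [Ethier and Griffiths (1990b)].

Given finitely many allele names at each locus, assign distinct population alleles to them, and pool the remaining alleles into a class $\infty$. This gives a finite matrix of frequencies $x=(x_{ij})$. Let $\langle F\rangle$ be the expectation of the sum of $F(x)$ over all assignments. For a monomial $x^{\mathbf c}$, we use exactly the names that occur in $\mathbf c$. Then $\langle x^{\mathbf c}\rangle$ is a probability, and it equals $q(\mathbf c)$ if $\infty$ does not occur in $\mathbf c$.

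Conditioning on the most recent event, as in Golding's recursion, and summing over unspecified alleles gives, with $n=|\mathbf c|$,
$$n(n-1)\langle x^{\mathbf c}\rangle=\sum_h c_h(c_h-1)\langle x^{\mathbf c-\mathbf e_h}\rangle+\sum_hc_h\langle \mu_h\,x^{\mathbf c-\mathbf e_h}\rangle,\tag{2.2}$$
$$\mu_{ij}=\rho\,x_{i\cdot}x_{\cdot j}-\Theta x_{ij}+\theta_A\chi_i\,x_{\cdot j}+\theta_B\chi_j\,x_{i\cdot}.\tag{2.3}$$
Here $\chi=1$ for the class $\infty$ and for a *singleton*, meaning a named allele that occurs once in $\mathbf c$. Otherwise $\chi=0$. In the mutation term of a singleton, its name is dropped.

### 2.3. Samples built from graphs

Let $G$ be a bipartite graph with parts $[K]$ and $[L]$, having $\nu=K+L$ vertices and $|G|$ edges. Regard the vertices as alleles, and add an allele $0$ at each locus.

We call a type $(i,j)\in[K]\times[L]$ an *edge*. The types $(i,0)$ and $(0,j)$ are *vertex types*. We index them by the vertices $v$, and write $\theta_v$ for the mutation rate at the locus of $v$.

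**Definition 2.1.** The configuration $\mathbf c(G,M,N)$ contains one gamete for each edge of $G$, $M$ gametes of each vertex type, and $N$ gametes of type $(0,0)$.

## 3. The complexity of the two-locus sampling probability

### 3.1. Exact evaluation

**Theorem 3.1.** *Fix $\theta_A,\theta_B,\rho\in(0,\infty)$ and $\varepsilon\in(0,1)$. Computing $q(\mathbf c)$ for fully specified samples is #P-hard under polynomial-time Turing reductions. This remains true if a relative error $\exp(-n^\varepsilon)$ is allowed.*

The reduction cannot vary the model parameters. Instead, it varies $M$ and $N$ and extracts one coefficient of an asymptotic expansion. This is an analytic counterpart of the interpolation method of Valiant (1979).

**Definition 3.1.** Let $D\ge2$. A function $g$ on the integers $t\ge2$ is *$D$-tame* if there are coefficients with $|\gamma_{a,l}|\le(a+D)^{C(a+D)}$ such that, for all $J\ge0$ and $t\ge2$,
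$$\Big|g(t)-\sum_{0\le a<J}\ \sum_{0\le l\le a+D}\gamma_{a,l}\,t^{-a}(\log t)^l\Big|\le (J+D)^{C(J+D)}\,t^{1/2-J}.$$

A $D$-tame function remains tame when $D$ is increased.

**Lemma 3.1.** *Given the constant in Definition 3.1, there is a constant $C_1$ with the following property. Fix an integer $C_2\ge C_1$, let $D$ be large, and put $T=D^{C_2}$. From the values of a $D$-tame function at $T,\dots,2T$, each with absolute error at most $T^{-D^{C_1}}$, all $\gamma_{a,l}$ with $a\le D$ can be computed to within $2^{-D}$ in time polynomial in $D$.*

Let $\mathbf c$ be a configuration of $r$ gametes, none of type $(0,0)$, with the class $\infty$ allowed. Put
$$f_N(\mathbf c)=\langle x_{00}^Nx^{\mathbf c}\rangle,\qquad \varphi_{\mathbf c}(t)=\sum_{N\ge4}\frac{e^{-t}t^N}{N!}f_N(\mathbf c).$$

**Proposition 3.1.** *The function $t^{r+\theta}\varphi_{\mathbf c}(t)$ is $(r+2)$-tame.*

We write its coefficients as $\gamma_{b,l}=R^{b,l}(\mathbf c)/l!$. For $k\ge3$ and a graph $G$ with $|G|\ge k^2$, define
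$$A(M)=\frac{R^{b,2k}(\mathbf c(G,M,0))}{(M!)^\nu},\qquad\text{where } b=2|G|-k^2+2k.$$
Let $B_k(G)$ be the number of copies in $G$ of the complete bipartite graph $K_{k,k}$.

**Proposition 3.2.** *For fixed $G$, as $M\to\infty$,*
$$M^{\nu+k^2-b}A(M)=\theta_A^K\theta_B^L\,\rho^{|G|-k^2}Z_k\,B_k(G)+O(M^{-1/2}),$$
*where*
$$Z_k=\frac{(2k)!\,(2\rho k)^{2k}}{(\theta_A\theta_B)^k}\,R^{k^2,0}\big(\mathbf c(K_{k,k},0,0)\big)\ \ge\ \exp(-k^C).$$

**Proposition 3.3.** *For an integer $D=\nu^C$, the function $M^{-2D}A(M)$ is $D^2$-tame.*

### 3.2. Approximation

**Theorem 3.2.** *Fix $\theta_A,\theta_B,\rho\in(0,\infty)$ and $\varepsilon\in(0,1)$. Suppose that a polynomial-time algorithm approximates $q(\mathbf c)$ to within a factor $\exp(n^{1-\varepsilon})$ for every fully specified sample. Then 3-SAT with $m$ clauses can be decided in time $\exp(m^{3/4}(\log m)^{O(1)})$. The same implication holds for randomized algorithms with success probability at least $2/3$.*

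The conclusion contradicts the almost-exponential time hypothesis, formulated in the revised version of Manurangsi (2017). That hypothesis excludes running time $\exp(m^{1-\gamma})$ for every $\gamma>0$. The stronger exponential time hypothesis, reported there to have been refuted, is not needed. By (2.1), the exponent $1-\varepsilon$ cannot be replaced by $1+\varepsilon$.

The theorem rests on two unconditional estimates. Fix $0<\delta<1/20$, let $\nu$ be large, and suppose that $\nu^{1-\delta}\le k\le\nu$. Set
$$\Lambda=\log\nu,\qquad \tau=\nu^{3\delta},\qquad M=\lceil\nu^{1+8\delta}\rceil,\qquad N=\lceil\Lambda M^2\rceil .$$
Let $\mathbf c=\mathbf c(G,M,N)$ and $n=|\mathbf c|$, and define
$$q_*=\frac{(N-1)!\,[(M-1)!]^\nu}{n!}\Big(\frac{\rho M^2}{N^2}\Big)^{|G|}.$$

**Proposition 3.4.** *If $G$ contains $K_{k,k}$, then $\log (q(\mathbf c)/q_*)\ge k^2(\log\Lambda-C)$.*

**Proposition 3.5.** *Suppose that the number $e(I,J)$ of edges between any $I\subseteq[K]$ and $J\subseteq[L]$ satisfies*
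$$e(I,J)\le\Lambda^{-20}\max(k^2,|I||J|).\tag{3.1}$$
*Then $\log(q(\mathbf c)/q_*)\le Ck^2/\Lambda^3$.*

## 4. The number of haplotypes in a sample

Let $H_n$ be the number of distinct two-locus haplotypes among $n$ gametes. When $\rho=0$, its mean is $\theta\log n+O(1)$.

**Theorem 4.1.** *For all $\theta_A,\theta_B,\rho\in(0,\infty)$, as $n\to\infty$,*
$$\mathbb E H_n=(\theta_A+\theta_B)\log n+\Big(\frac{\theta_A\theta_B}{2}+o(1)\Big)(\log\log n)^2.$$

A sequence is *holonomic* if it satisfies a nontrivial linear recurrence whose coefficients are polynomials in $n$. The polynomials may depend on the model parameters in any way. Finite multiple sums of proper hypergeometric terms, which are built from powers, factorials and ascending factorials, are holonomic [Wilf and Zeilberger (1992)].

The probability $q(n\mathbf e_{11})$ of a monomorphic sample is a single hypergeometric term when $\rho=0$ or $\rho=\infty$. These are the only holonomic cases.

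**Theorem 4.2.** *For all $\theta_A,\theta_B,\rho\in(0,\infty)$, the sequence $(q(n\mathbf e_{11}))_{n\ge1}$ is not holonomic.*

## 5. Proofs of main results

### 5.1. Proof of Theorem 3.1

Counting independent sets in bipartite graphs is #P-hard [Provan and Ball (1983)]. After taking the bipartite complement, this problem asks for $\sum_{a,k}B_{a,k}$, where $B_{a,k}$ counts the completely joined pairs $(I,J)$ with $|I|=a$ and $|J|=k$.

Add $j$ vertices to the first part, each joined to the whole second part. The number of copies of $K_{k,k}$ becomes $\sum_a\binom j{k-a}B_{a,k}$. Its values for $j=0,\dots,k$ determine $B_{a,k}$ for $a\le k$, and the case $a>k$ is symmetric. The cases $k\le2$ are handled by enumeration. Hence computing $B_k(G)$ for $k\ge3$ is #P-hard.

Now suppose that we have an oracle for $q$ with the stated relative error. If $\mathbf c$ does not involve $\infty$, then $f_N(\mathbf c)=q(\mathbf c+N\mathbf e_{00})$. Summing over $t/2\le N\le 2t$ gives $t^{r+\theta}\varphi_{\mathbf c}(t)$ with absolute error at most $Ct^{r+\theta}\exp(-t^\varepsilon/C)$. This meets the requirement of Lemma 3.1 when $C_2$ is large enough. By Proposition 3.1, we can therefore compute $R^{b,l}(\mathbf c)$ to $p$ binary places in time polynomial in $r+b+p$.

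In particular, we can compute $Z_k$ and $A(M)$ to any polynomial number of places, for any polynomially bounded $M$. By Proposition 3.3, a second application of Lemma 3.1 yields the coefficients of $M^{-2D}A(M)$. Asymptotic expansions are unique, so Proposition 3.2 identifies the coefficient with $a=2D+\nu+k^2-b$ and $l=0$ as
$$\theta_A^K\theta_B^L\rho^{|G|-k^2}Z_kB_k(G).$$
The factor multiplying $B_k(G)$ is at least $\exp(-\nu^C)$. Dividing by it and rounding gives $B_k(G)$. ∎

### 5.2. Proof of Proposition 3.1

We use Mellin transforms [see Flajolet, Gourdon and Dumas (1995)]. Eliminate $x_{00}=1-\sum_{h\ne00}x_h$ from (2.3), and write $\mu_h=\sum_{|\mathbf d|\le2}\mu_{h,\mathbf d}\,x^{\mathbf d}$. Note that $\mu_{00,\mathbf 0}=-\theta$. In Sections 5.2–5.4, sums over $h$ exclude $(0,0)$. For $N\ge2$, (2.2) becomes
$$\begin{aligned}(N+r)&(N+r-1)f_N(\mathbf c)-N(N-1-\theta)f_{N-1}(\mathbf c)=N\sum_{\mathbf d\ne\mathbf 0}\mu_{00,\mathbf d}f_{N-1}(\mathbf c+\mathbf d)\\&+\sum_hc_h(c_h-1)f_N(\mathbf c-\mathbf e_h)+\sum_{h,\mathbf d}c_h\mu_{h,\mathbf d}f_N(\mathbf c-\mathbf e_h+\mathbf d).\end{aligned}\tag{5.1}$$

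Summing over the names other than $0$ shows that $f_N(\mathbf c)\le\langle x_{00}^N(1-x_{00})^r\rangle$. Since $\langle x_{00}\rangle=1$, this is $O(N^{-r})$. Hence
$$V_{\mathbf c}(s)=\int_0^\infty t^{r+s-1}\varphi_{\mathbf c}(t)\,dt=\sum_{N\ge4}\frac{\Gamma(N+r+s)}{N!}f_N(\mathbf c)$$
is holomorphic for $-4<\Re s<0$.

For $|\arg w|\le\pi/3$, we have $|\sum_{N\ge4}w^N/N!|\le C\min(|w|^4,1)e^{\Re w}$. Apply this with $w=tx_{00}$, treating $x_{00}\le1/2$ and $x_{00}>1/2$ separately. It gives $|\varphi_{\mathbf c}(t)|\le(r+2)^{C(r+1)}\min(|t|^4,|t|^{-r})$ in the same sector. Rotating the ray of integration, we get
$$|V_{\mathbf c}(s)|\le(r+2)^{C(r+1)}e^{-\pi|\Im s|/3},\qquad -3\le\Re s\le-1.\tag{5.2}$$

Let $-2<\Re s<-1$ and $z=r+s-1$. Multiply (5.1) by $\Gamma(N+z)/N!$, sum over $N\ge4$, and use the identity
$$(N+r)(N+r-1)-(N-\theta)(N+z)=(r+\theta-s)(N+z)+s(s-1).$$
The result is
$$\begin{aligned}(r+\theta-s)V_{\mathbf c}(s)={}&\sum_hc_h(c_h-1)V_{\mathbf c-\mathbf e_h}(s)+\sum_{h,\mathbf d}c_h\mu_{h,\mathbf d}V_{\mathbf c-\mathbf e_h+\mathbf d}(s-|\mathbf d|)\\&+\sum_{\mathbf d\ne\mathbf 0}\mu_{00,\mathbf d}V_{\mathbf c+\mathbf d}(s-|\mathbf d|)-s(s-1)V_{\mathbf c}(s-1)+E_{\mathbf c}\,\Gamma(r+s+3),\end{aligned}\tag{5.3}$$
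where $6E_{\mathbf c}=(3-\theta)f_3(\mathbf c)+\sum_{\mathbf d\ne\mathbf 0}\mu_{00,\mathbf d}f_3(\mathbf c+\mathbf d)$.

In each $V$ on the right, $r+2\Re s$ is smaller by at least one, and $r+\Re s$ is no larger. Thus (5.3) continues $V_{\mathbf c}$ meromorphically to the right, with poles only at $\theta+b$ for $b=0,1,\dots$. The pole at $\theta+b$ has order at most $b+1$, because terms that keep $s$ fixed have strictly smaller $r$.

Suppose that $-1\le\Re s\le\theta+J$ and that $s$ is at distance at least $1/2$ from $\theta+\mathbb Z$. We reach the strip in (5.2) after at most $C(r+J+1)$ applications of (5.3). Each has coefficients of total size at most $(r+J+2)^C(1+|\Im s|)^2$. Since $\pi/3>1$,
$$|V_{\mathbf c}(s)|\le(r+J+2)^{C(r+J+1)}e^{-|\Im s|}.$$

Let $R^{b,l}(\mathbf c)$ be the coefficient of $\sigma^{-l-1}$ in $V_{\mathbf c}(\theta+b-\sigma)$. In the Mellin inversion formula, move the contour to $\Re s=\theta+J-1/2$. The poles contribute $t^{-r-\theta-b}\sum_lR^{b,l}(\mathbf c)(\log t)^l/l!$ for $b<J$. The last estimate bounds the remainder and, by Cauchy's formula, the coefficients. ∎

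Comparing Laurent coefficients in (5.3) gives a recursion that we use below:
$$\begin{aligned}(r-b)R^{b,l}(\mathbf c)+R^{b,l+1}(\mathbf c)={}&\sum_hc_h(c_h-1)R^{b,l}(\mathbf c-\mathbf e_h)+\sum_{h,\mathbf d}c_h\mu_{h,\mathbf d}R^{b-|\mathbf d|,l}(\mathbf c-\mathbf e_h+\mathbf d)\\&+\sum_{\mathbf d\ne\mathbf 0}\mu_{00,\mathbf d}R^{b-|\mathbf d|,l}(\mathbf c+\mathbf d)-\sum_{j=0}^2\alpha_{b,j}R^{b-1,l+j}(\mathbf c).\end{aligned}\tag{5.4}$$
Here $\sum_j\alpha_{b,j}\sigma^j=(\theta+b-\sigma)(\theta+b-1-\sigma)$, and $R^{b,l}=0$ for $l>b$. We call each term on the right a *move*, and the decrease in $b$ its *cost*.

### 5.3. Proof of Proposition 3.2

Write $\mathbf c=(\Gamma,\mathbf m)$, where $\mathbf m=(m_v)$ counts the vertex types and $\Gamma$ contains the other gametes. Let $E(\Gamma)$ be the number of distinct edges in $\Gamma$. The *excess* $\operatorname{ex}(\Gamma)$ is the maximum, over vertex sets $S$, of the number of distinct edges inside $S$ minus $|S|$.

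A set of $j$ vertices spans at most $j^2/4$ edges. Consequently, for $k\ge3$,
$$\operatorname{ex}(\Gamma)\ge k^2-2k\ \Longrightarrow\ E(\Gamma)\ge k^2,\ \text{with equality only for }K_{k,k}.\tag{5.5}$$

*Step 1: vanishing coefficients.* Let $n_\infty$ be the number of distinct types $(i,\infty)$ or $(\infty,j)$ in $\mathbf c$ with $i\in[K]$ or $j\in[L]$. Let $n_0$ be the number of vertices that occur in $\Gamma$ and have $m_v=0$. Put
$$\omega(\mathbf c)=2E(\Gamma)-\operatorname{ex}(\Gamma)+n_\infty-n_0.$$
Taking $S$ to be all vertices that occur in $\mathbf c$ shows that $\omega(\mathbf c)\le r$.

No move lowers $\omega$ by more than its cost. To check this, first add $\mathbf d$. This introduces no new named allele and cannot lower $\omega$. Then delete the gamete $h$. This changes $\omega$ only if $h$ is the last gamete of its type, and there are two cases.

- If no named allele is lost, deleting an edge lowers $\omega$ by at most 2. This requires recombination, which costs 2. Deleting a vertex type, or a type counted by $n_\infty$, lowers $\omega$ by 1 and costs at least 1. Other types do not affect $\omega$.
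- If a singleton is lost, deleting an edge lowers $\omega$ by at most 1, because $n_0$ also falls. The cost is 1. Deleting any other type leaves $\omega$ unchanged.

Induction in (5.4) on $r+2b$, and downward on $l$, now gives
$$R^{b,l}(\mathbf c)=0\qquad\text{if }b<\omega(\mathbf c).\tag{5.6}$$

*Step 2: a single biclique.* Let $H$ be a copy of $K_{k,k}$ with vertex set $U$. Suppose that the types in $\Gamma$ are exactly the edges of $H$, with any positive multiplicities. If $p$ vertices of $U$ have $m_v>0$, then $\omega(\mathbf c)=k^2+p$. Write $S^l(\mathbf c)=R^{k^2+p,l}(\mathbf c)$.

By (5.6), only moves that lower $\omega$ by exactly their cost contribute to $S^l$. Removing the last copy of an edge costs 2 but, by (5.5), lowers $\omega$ by at most 1. Removing the last gamete of a vertex type by recombination qualifies only if it is replaced by one copy of an existing edge. Hence
$$\begin{aligned}(r-k^2-p)S^l(\mathbf c)+S^{l+1}(\mathbf c)={}&\sum_hc_h(c_h-1)S^l(\mathbf c-\mathbf e_h)+\sum_{v\notin U,\,m_v=1}\theta_vS^l(\mathbf c-\mathbf e_v)\\&+\rho\sum_{v\in U,\,m_v=1}\ \sum_{h\in H,\,h\ni v}S^l(\mathbf c-\mathbf e_v+\mathbf e_h).\end{aligned}$$

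Let $Z=R^{k^2,0}(\mathbf c(H,0,0))$. Induction on $p$ and then on $r$ shows that $S^l=0$ for $l>p$, and that
$$S^p(\mathbf c)=Z\,p!\,(2\rho k)^p\prod_{h\in H}c_h!\prod_{v\in U}m_v!\prod_{v\notin U,\,m_v>0}\theta_v(m_v-1)!.\tag{5.7}$$
Indeed, if $r>k^2+p$, take $l=p$. The last sum vanishes, and the first two sums equal $r-k^2-p$ times the right side of (5.7). If $r=k^2+p$ and $p\ge1$, take $l=p-1$. Only the last sum remains, and it has $pk$ terms, each with one doubled edge.

*Step 3: a lower bound on $Z$.* Let $\mathbf c=\mathbf c(H,0,0)$, so that $r=k^2$. By Steps 1 and 2, $Z=\lim_{t\to\infty}t^{2r+\theta}\varphi_{\mathbf c}(t)$.

From (2.3), $\mu_h\ge-\Theta x_h$ and $\mu_{00}\ge\rho x_{00}^2-\Theta x_{00}\ge(\rho-\theta)x_{00}-\rho$. Thus (2.2) gives
$$[(N+r)(N+r-1)+\Theta r+(\theta-\rho)N]f_N\ge N(N-1-\rho)f_{N-1}.$$
For $N\ge N_1=\lceil Cr^2\rceil$, it follows that $\log(f_N/f_{N-1})\ge-(2r+\theta)/N-Cr^2/N^2$. Using (2.1) at $N_1$, we get $f_N\ge\exp(-k^C)N^{-2r-\theta}$. Therefore $Z\ge\exp(-k^C)$, and the same kind of bound holds for $Z_k$.

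*Step 4: general graphs.* Define
$$F^{b,l}(\Gamma,\mathbf m)=\frac{R^{b,l}(\Gamma,\mathbf m)}{\prod_{v:\,m_v>0}\theta_v(m_v-1)!},\qquad \mathcal D_\kappa F(\mathbf m)=(|\mathbf m|+\kappa)F(\mathbf m)-\sum_vm_vF(\mathbf m-\mathbf e_v).$$
We use induction on $|\Gamma|+2b$, and downward on $l$. With $\kappa=|\Gamma|-b$, equation (5.4) expresses $\mathcal D_\kappa F^{b,l}(\Gamma,\cdot)$ through earlier functions, with polynomially bounded coefficients. The one exception is that the term $F(\mathbf m-\mathbf e_v)$ is absent when $m_v=1$ and $v$ occurs in $\Gamma$.

Let $\mathbf m^{(j)}$ be a uniform subsample of $\mathbf m$ of size $j$. Iterating the definition of $\mathcal D_\kappa$ gives
$$|F(\mathbf m)|=O\Big(|\mathbf m|^{-\kappa}\Big[1+\sum_{1\le j\le|\mathbf m|}j^{\kappa-1}\,\mathbb E|\mathcal D_\kappa F(\mathbf m^{(j)})|\Big]\Big).$$
The same iteration, applied to absolute values, shows that every $F^{b,l}(\Gamma,\cdot)$ has polynomial growth.

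Call a set $\{\min_vm_v\ge\eta|\mathbf m|\}$ with $\eta>0$ a *cone*. If $\mathbf m$ lies in this cone, then $\mathbf m^{(j)}$ lies in the cone with parameter $\eta/2$, except with probability exponentially small in $j$. Therefore, for $a>-\kappa$,
$$\mathcal D_\kappa F=O(|\mathbf m|^a)\text{ on every cone}\ \Longrightarrow\ F=O(|\mathbf m|^a)\text{ on every cone}.\tag{5.8}$$

Define the *slack* to be $2E(\Gamma)-k^2+2k-b$. For nonnegative slack and $l\ge2k$, we claim the following on every cone.

(a) $F^{b,l}(\Gamma,\mathbf m)=O(|\mathbf m|^{b-k^2})$.

(b) If the slack is positive or $l>2k$, then $F^{b,l}(\Gamma,\mathbf m)=O(|\mathbf m|^{b-k^2-1/2})$.

(c) If the slack is zero and $\Gamma$ consists of distinct edges, then $F^{b,2k}=\Phi+O(|\mathbf m|^{b-k^2-1/2})$, where
$$\Phi(\Gamma,\mathbf m)=Z_k\sum_{H\subseteq\Gamma,\ H\cong K_{k,k}}\ \prod_{v\in V(H)}m_v\prod_{ij\in\Gamma\setminus H}\rho\,m_im_j .$$

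If $|\Gamma|\le k^2$, then (5.5) and (5.6) show that $F$ vanishes on cones unless $\Gamma=K_{k,k}$ and the slack is zero. In that case the claims follow from Step 2.

If $|\Gamma|>k^2$, then (5.8) applies with both exponents. When all $m_v\ge2$, there are no singletons. An edge can then disappear only at cost 2, so no move decreases the slack. No move decreases $l$ either. After normalization, a move that is not included in $\mathcal D_\kappa$ has coefficient $O(|\mathbf m|^j)$, where $j$ is the number of gametes of vertex type in $\mathbf d$. This number is at most the cost, which proves (a) and (b).

For (c), the only moves that are not absorbed in the error replace an edge $ij$ by $(i,0)$ and $(0,j)$. Up to the stated error,
$$\mathcal D_\kappa F=\sum_{ij\in\Gamma}\rho\,m_im_j\,\Phi(\Gamma\setminus ij,\mathbf m)=(|\Gamma|-k^2)\Phi(\Gamma,\mathbf m).$$
The polynomial $\Phi$ is homogeneous of degree $b-k^2$, so $\mathcal D_\kappa\Phi$ has the same leading term. Applying (5.8) to $F-\Phi$ proves (c). The proposition is (c) with $\Gamma=G$ and all $m_v=M$. ∎

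### 5.4. Proof of Proposition 3.3

*Step 1: the generating function.* Consider the formal series
$$\Psi^{b,l}_\Gamma=\sum_{\mathbf m}R^{b,l}(\Gamma,\mathbf m)\prod_v\frac{w_v^{m_v}}{m_v!},$$
and change variables to $t_v=w_v/(1-w_v)$. For $\kappa\in\mathbb Z$, let $I_\kappa$ divide the homogeneous part of degree $j$ in $t$ by $j+\kappa$, deleting that part if $j+\kappa=0$. A *word* is obtained from the constant 1 by a sequence of operators $I_\kappa$ and multiplications by $t_v$ or $(1+t_v)^{-1}$.

In (5.4), removing a gamete of vertex type $v$ corresponds to multiplication by $w_v=t_v/(1+t_v)$. Adding one corresponds to $\partial_{w_v}=(1+t_v)^2\partial_{t_v}$. The coefficients $\mu_{h,\mathbf d}$ depend on $\mathbf m$ only through a bounded number of indicators of $m_v=0$ or $m_v=1$. These are expressed by the same two operations and the substitution $t_v=0$. Since $\partial_{t_v}I_\kappa=I_{\kappa+1}\partial_{t_v}$, each operation sends a word of length $j$ to a signed sum of $O(j+1)$ words of length at most $j+O(1)$.

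Coalescence within the vertex types combines with the left side of (5.4) to give the operator
$$\sum_vw_v(1-w_v)\partial_{w_v}+\kappa=\sum_vt_v\partial_{t_v}+\kappa,\qquad\kappa=|\Gamma|-b.$$
Every other term has smaller $|\Gamma|+2b$, or larger $l$, or is the singleton term $\theta_vw_v\Psi^{b,l}_\Gamma|_{t_v=0}$. We handle the singleton terms by a further induction on the number of variables not set to zero.

Each series is then $I_\kappa$ applied to earlier terms, plus a homogeneous polynomial of degree $-\kappa\le b$ when $\kappa\le0$. By Proposition 3.1, the coefficients of this polynomial have total size at most $\exp(\nu^C)$. Starting from $G$, the depth of the induction is at most $\nu^C$, and so are the number and size of the coefficients at each stage.

Consequently, for some $D=\nu^C$, the series $\Psi_G^{b,2k}$ is a linear combination of words of length at most $D$. All indices satisfy $|\kappa|\le D$, and the coefficients have total size at most $2^D$. Since $A(M)$ is the coefficient of $\prod_vw_v^M$, it suffices to treat one such word $\Psi$.

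*Step 2: one word.* We use Hankel contours, as in Flajolet and Odlyzko (1990). Up to finitely many Taylor terms, $I_\kappa$ is an integral along rays from the origin. Hence $\Psi$ is holomorphic in $t\in(\mathbb C\setminus(-\infty,-1])^\nu$. With $t_v=M/y_v$, the coefficient equals
$$\frac{1}{(2\pi iM)^{\nu}}\oint\!\cdots\!\oint\Psi(M/y)\prod_v(1+y_v/M)^{M-1}\,dy_v,\tag{5.9}$$
where each $y_v$ runs around $[-M,0]$ at distance 1. On this contour, $|1+y_v/M|^{M-1}\le5e^{-|y_v|/2}$.

Put $Y=\max_v|y_v|$ and $\psi(\lambda)=\Psi(\lambda/y)$. Suppose first that each $y_v$ is on the infinite contour at distance 1 from $(-\infty,0]$. We claim that, for $\lambda\ge2Y$,
$$\psi(\lambda)=\sum_{a\le2D}\sum_{l=0}^D\psi_{a,l}\Big(\frac\lambda{2Y}\Big)^a\Big(\log\frac\lambda{2Y}\Big)^l,\qquad\sum_{a,l}|\psi_{a,l}|\le(2DY)^{CD^2}.\tag{5.10}$$

To prove this, follow three norms along the word: the sum of the absolute values of the Taylor terms at $\lambda=1/2$, the supremum on $[0,2Y]$, and the sum in (5.10). Each letter multiplies their maximum by at most $(2DY)^{CD}$. For the multiplications, this follows from $|y_v|\ge1$, $|y_v+\lambda|\ge1$ and the geometric series.

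The operator $I_\kappa$ does not increase any Taylor coefficient. Its output $h$ solves $\lambda h'+\kappa h=\psi$, with the Taylor term of degree $-\kappa$ removed from $\psi$. Variation of constants bounds $h$ on $[1/2,2Y]$. Beyond $2Y$, we integrate (5.10) term by term and add the multiple of $\lambda^{-\kappa}$ that matches $h(2Y)$. This raises the power of the logarithm by at most one, and proves the claim. The first two norms, with $[0,M]$ in place of $[0,2Y]$, also give $|\psi(M)|\le M^{CD^2}$ on the contour in (5.9).

When $4Y^2\le M$, the two contours agree. By (5.10), the integrand in (5.9), including the prefactor and multiplied by $M^{-2D}$, is then $\sum_{l\le D}(\log M)^lh_l(1/M)$. Each $h_l$ is holomorphic in the disc of radius $1/(2Y^2)$, where it is bounded by
$$W(y)=(2DY)^{CD^2}\prod_ve^{-|y_v|/2}.$$

Replacing $h_l$ by its first $J$ Taylor terms makes an error at most $2(4Y^2/M)^JW(y)$. Where $4Y^2>M$, a bound of the same form holds separately for the integrand on the finite contour and for the Taylor polynomial on the infinite contour. Finally, on either contour,
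$$\int(4Y^2)^JW(y)\,|dy|\le(J+D)^{C(J+D^2)},$$
and $(\log M)^D\le(2D)^DM^{1/2}$. Integrating the Taylor coefficients over the infinite contour gives the required expansion. ∎

### 5.5. Proof of Theorem 3.2

We use two published results.

Dinur (2007) transforms a 3-SAT formula with $m$ clauses, in polynomial time, into one with $m'\le m(\log m)^{O(1)}$ variables, each occurring a bounded number of times. Satisfiability is preserved. If the original formula is unsatisfiable, every assignment violates a fixed positive fraction of the new clauses.

For such a formula and an integer $\ell\in[Cm'^{3/4},m'/2]$, Manurangsi (2017, Section 3) constructs a graph on the $2^\ell k_0$ partial assignments to $\ell$ variables, where $k_0=\binom{m'}\ell$. In the satisfiable case, it contains a clique of size $k_0$. In the unsatisfiable case, for an absolute constant $\lambda>0$ and every $t$, the number of completely joined pairs of $t$-tuples of vertices is at most
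$$2^{4m'}\big(2^{-\lambda\ell^2/m'}k_0\big)^{2t}.$$

Take $\ell=\lceil m'^{3/4}\log m'\rceil$. Let $G$ be the bipartite double cover of this graph, and let $k=\lfloor k_0/2\rfloor$. Then $\nu\le\exp(m^{3/4}(\log m)^{O(1)})$. Also $k=\nu^{1-o(1)}$, since $k_0\ge(m'/\ell)^\ell$. In the satisfiable case, $G$ contains $K_{k,k}$.

In the unsatisfiable case, take $t=\lceil4m'^2/(\lambda\ell^2)\rceil$. If $(I,J)$ has edge density $p$, two applications of Jensen's inequality give at least $p^{t^2}(|I||J|)^t$ completely joined pairs of $t$-tuples. Hence $p^t|I||J|\le2^{-\lambda\ell^2/m'}k_0^2$, and
$$e(I,J)=(p^t|I||J|)^{1/t}(|I||J|)^{1-1/t}\le2^{-(\log m')^4/C}\max(k_0^2,|I||J|).$$
Since $\Lambda\le m'$ for large $m'$, this implies (3.1).

For sufficiently small $\delta$, we have $n^{1-\varepsilon}=o(k^2)$. By Propositions 3.4 and 3.5, comparing the estimate of $q(\mathbf c)$ with $e^{k^2}q_*$ decides satisfiability in time $\nu^{O(1)}$. ∎

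### 5.6. Proof of Proposition 3.4

For a fully specified configuration of size $n$, put $g(\mathbf c)=q(\mathbf c)(\Theta)_n/\prod_{c_h>0}(c_h-1)!$. In Golding's recursion, replace each unspecified allele by $0$, which can only decrease the right side. The resulting inequality bounds $g$ below by an expected product of weights, times the final value of $g$, in the following process.

Every gamete dies at rate 1. Write $n$ and $m_v$ for the current counts. A death has the following effect.

- If the type of the gamete remains present, the weight is 1.
- An edge $ij$ leaves two offspring, $(i,0)$ and $(0,j)$. The weight is $\rho m_im_j/[(n-1+\Theta)(n+\Theta)]$.
- When no edges remain, the last gamete of vertex type $v$ leaves one offspring $(0,0)$. The weight is $\theta_vc_{00}/(n-1+\Theta)$.

All other deaths have weight 0.

Let $H\subseteq G$ be a copy of $K_{k,k}$, and put $u=\log(N/k^2)$. Consider three independent events.

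1. For all $t\le u+1$, each vertex type retains at least $(1-1/\tau)Me^{-t}$ of its original gametes, the type $(0,0)$ survives, and at most $(1+2/\tau)Ne^{-t}$ original gametes other than edges survive.
2. Each edge outside $H$ dies before time $u/2$, and its offspring live for less than $u/2$.
3. Each edge of $H$ dies during $[u,u+1]$, and its offspring live for more than one unit of time.

We have $Me^{-u}\ge\nu^{1-10\delta}/(C\Lambda)\gg\tau^2\Lambda$ and $\nu M/N\ll1/\tau$. The first event therefore has probability at least $1/2$, by the maximal form of Chernoff's inequality. Since $e^{-u/2}\le1/\tau$, the second has probability at least $\exp(-C\nu^2/\tau)$. The third has probability at least $(k^2/(CN))^{k^2}$.

Suppose that all three occur. Edges and their offspring number at most $\nu^2\ll Ne^{-u/2}/\tau$. Thus each edge outside $H$ has weight at least $(1-C/\tau)\rho M^2/N^2$.

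During $[u,u+1]$, we have $n+\Theta\le4k^2$. When the $j$th edge of $H$ at a vertex $v$ dies, $m_v\ge j$. The weights of the edges of $H$ therefore have product at least
$$\rho^{k^2}(k!)^{2k}(4k^2)^{-2k^2}\ge(Ck^2)^{-k^2}.$$

After time $u+1$, a chosen gamete of type $(0,0)$ outlives all gametes of vertex type with probability at least $1/(CN)$. The remaining weights then have product at least $(CN)^{-\nu}$. We stop at a monomorphic sample, for which $g\ge g(\mathbf e_{00})=\Theta$. Altogether,
$$\frac{q(\mathbf c)}{q_*}\ge\Big(\frac N{CM^2}\Big)^{k^2}\exp\Big(-\frac{C\nu^2}\tau-C\nu\Lambda\Big).$$
Both terms in the exponential are $o(k^2)$, and $N/M^2\ge\Lambda$. ∎

### 5.7. Proof of Proposition 3.5

We treat mutation and recombination together as the founding of new families, an idea related to the urn model of Ethier and Griffiths (1990a). The families can then be followed backward by reversibility.

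*Step 1: a finite population.* Take a stationary Moran population of $P=n^7$ gametes. Each gamete is replaced at rate $P-1$ by a copy of a uniformly chosen other gamete, and at rate $\Theta$ by a *founder*.

A founder takes its two alleles from two independent, uniformly chosen other gametes. With probability $\theta_A/\Theta$, its $A$ allele is then replaced by a new one. With probability $\theta_B/\Theta$, its $B$ allele is replaced instead. Otherwise neither is.

The ancestry of a sample follows the steps of Golding's recursion, together with null steps, as long as the two parents of each founder are distinct and not already ancestral. At each step, this fails with probability at most $5n/P$. Each step erases an allele with probability at least $1/(Cn^2)$. Hence histories with more than $n^5$ steps have total probability at most $2ne^{-n^2/C}$, which is less than $q(\mathbf c)/2$ by (2.1). It follows that $q(\mathbf c)$ is at most three times the Moran sampling probability.

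*Step 2: families.* A *family* consists of a founder and its descendants by copying. Families form a one-locus infinite-alleles Moran model with parameter $\Theta$. This model is reversible, and its samples follow the Ewens formula [Kelly (1979), Chapter 7].

The configuration $\mathbf c$ can occur only if the partition $\pi$ of the sample into families refines its partition into haplotypes. Such partitions have total probability
$$\frac{\prod_h(\Theta)_{c_h}}{(\Theta)_n}\le e^{C\nu\Lambda}\,q_*\Big(\frac{\rho M^2}{\Theta N^2}\Big)^{-|G|}.$$
Condition on one such $\pi$. Let $\Pi$ be the probability of $\mathbf c$ given the whole family history, divided by $(\rho M^2/(\Theta N^2))^{|G|}$. It suffices to prove that $\mathbb E\Pi\le\exp(Ck^2/\Lambda^3)$.

Let time run backward from the sampling time. By reversibility, the families evolve as the same Moran model, and each becomes extinct at its founding time. Let $T_e$ be this time for the family of the gamete corresponding to edge $e$. Let $Y_v$ be the total frequency of the sampled families that carry $v$ according to $\mathbf c$. We need three facts.

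First, the rest of the population at time 0 is generated from $\pi$ by a Pólya urn. The formula for ascending factorial moments of the urn bounds the mixed moments of the initial frequencies by those of independent gamma variables with rate $N$. The shape parameter is the sample count for a sampled family, and is $\Theta$ for all unsampled families together.

Second, consider nonnegative increasing functions of the frequencies of disjoint sets of families, possibly time dependent, each with nonpositive drift. A jump raises at most one of these frequencies and lowers at most one other, so all cross terms in the drift of the product are nonpositive. The product is therefore a supermartingale, even if each factor is stopped separately.

Third, suppose that nonnegative variables satisfy $\mathbb P(Z_i>a_i,\ i\in S)\le\prod_{i\in S}p_i(a_i)$ for all $S$ and $(a_i)$. For nonnegative, increasing, left-continuous functions $w_i$, expanding the product gives
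$$\mathbb E\prod_iw_i(Z_i)\le\prod_i\Big(w_i(0)+\int p_i\,dw_i\Big).\tag{5.11}$$

The expected number of ancestors of the population across a time interval $t$ is at most $1+1/t$. A family of frequency $x$ therefore survives that long with probability at most $x(1+1/t)$. Applying the first two facts to the survival probabilities gives
$$\mathbb P(T_e>t_e,\ e\in S)\le\prod_{e\in S}\frac2{Nt_e},\qquad t_e\le1.\tag{5.12}$$

*Step 3: control of the frequencies.* Let $k^2\le\sigma\le2\nu^2\Lambda^2$, and put $t_0=\tau/N$ and $t_1=\Lambda^9/\sigma$. Note that $Nt_1\ge\tau^4$. We use $O(\Lambda)$ pairs $(t,\kappa)$: the pair $(t_0,1/\tau)$, and the pairs $(2^jt_0,1)$ with $j\ge1$ and $2^jt_0\le2t_1$.

For each pair, put $\beta=\kappa/(4t)$ and $\beta(s)=\beta/[1-2\beta(t-s)]$. Then $\beta\le\beta(s)\le(1+\kappa)\beta$ on $[0,t]$, and $\beta'(s)=-2\beta(s)^2$. The frequency $Y$ of a set of families increases by $1/P$ at rate at most $P^2Y$, and decreases at least as fast. Hence $e^{\beta(s)Y(s)}$ has nonpositive drift.

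For a set $S$ of vertices at one locus, optional stopping gives
$$\mathbb P\Big(\beta\sup_{s\le t}Y_v>a_v,\ v\in S\Big)\le e^{-\sum_{v\in S} a_v}\Big(1-\frac{\beta(0)}N\Big)^{-(M+\nu)|S|}\le\prod_{v\in S}e^{\beta(1+C\kappa)M/N-a_v}.$$
Put $\Delta_v=\beta\,[\sup_{s\le t}Y_v-(1+C\kappa)M/N]_+$. By (5.11), $\mathbb E\exp(\frac12\sum_v\Delta_v)\le2^\nu$ when the sum is over either locus.

For the unsampled families $f$, condition on the initial population and on the times at which new families appear. These times form a Poisson process of rate $\Theta P$. Let $X_f$ be the frequency of $f$, and let $x_f\ge1/P$ be its frequency when first present. The same argument applies to $e^{\beta(s)X_f}-1$, taken to be constant before $f$ appears. It gives joint tail bounds for $\Delta_f=\beta\sup_{s\le t}X_f$, with
$$p_f(a)=\min\Big(1,\frac{e^{\beta(0)x_f}-1}{e^a-1}\Big).$$
Since $\log P\le C\Lambda$, (5.11) yields
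$$\mathbb E\exp\Big(\frac12\sum_f\Delta_f\Big)\le\mathbb E\exp\Big(C\Lambda\beta\sum_fx_f\Big)\le e^{C\Lambda}.$$
The last inequality uses the gamma bound, the Poisson distribution of the number of new families, $\beta\le N/\tau$ and $\beta t\le1$.

The number of sampled families surviving to time $t_1$ is at most the number of blocks of a Kingman coalescent at that time. Markov's inequality for the exponential of the time to reach $j$ blocks shows that this number exceeds $j$ with probability at most $e^{j-j^2t_1/2}$.

Let $\mathcal G_\sigma$ be the event that $\sum_v\Delta_v+\sum_f\Delta_f\le12\sigma$ for every pair $(t,\kappa)$, and that at most $\sigma/\Lambda^4$ sampled families survive to $t_1$. The preceding estimates give
$$\mathbb P(\mathcal G_\sigma^c)\le e^{-\sigma}.$$

*Step 4: the alleles.* Suppose that $\mathcal G_\sigma$ holds and that the sample has configuration $\mathbf c$. Every family carrying $v$ is either counted in $Y_v$ or unsampled, and each family carries two alleles. Hence there are positive integers $\xi_v$ with $\sum_v\xi_v\le C\Lambda\sigma$ such that the frequency of $v$ at time $s\le t_1$ is at most $(M/N)w_v(s)$. Here $w_v$ is the increasing function
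$$w_v(s)=\begin{cases}1+C/\tau+C\xi_v\tau^2/M,&s\le t_0,\\ C+C\xi_v[\tau^2+N\min(s,t_1)]/M,&s>t_0.\end{cases}$$
There are at most $e^{C\nu\Lambda}$ possible vectors $\xi$.

Fix $\xi$ and a family history in $\mathcal G_\sigma$, and reveal the alleles of the founders from oldest to youngest. Call an edge $e=ij$ *ordinary* if $T_e\le t_1$ and each of $i$ and $j$ belongs, according to $\mathbf c$, to an older sampled family. At most $\nu+\sigma/\Lambda^4$ edges are not ordinary.

When the family of an ordinary edge is founded, the alleles $i,j$ and their current frequencies have already been revealed. The founder must inherit both without mutation. The conditional probability that it does so, with the frequency bounds holding at that time, is at most
$$(1+C/P)\frac{\rho M^2}{\Theta N^2}\,w_e(T_e),\qquad w_e=w_iw_j.$$
For the other edges, we bound the probability by 1. Summing over $\xi$, we obtain
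$$\Pi\le e^{C\sigma/\Lambda^3}\sum_\xi\prod_{e\in G}w_e(T_e)\qquad\text{on }\mathcal G_\sigma.\tag{5.13}$$

*Step 5: summation.* Let $p=1+1/\Lambda$. Since $1\le w_e\le\nu^C$, we have $w_e^p\le1+C(w_e-1)$. Apply (5.11) and (5.12), integrating $2/(Ns)$ against $dw_e$ on $[t_0,t_1]$. Since $\tau^4\le Nt_1\le2\Lambda^{10}M^2/\sigma$, this gives
$$\log\mathbb E\prod_ew_e(T_e)^p\le\sum_{ij\in G}\Big[\frac C\tau+\frac{C\tau^2(\xi_i+\xi_j)}M+\log\Big(1+\frac{C\Lambda^{10}\xi_i\xi_j}\sigma\Big)\Big].$$
The first two terms sum to at most $C\nu^2/\tau+C\Lambda\sigma\nu\tau^2/M\le C\sigma\nu^{-\delta}$.

For the third term, divide each part of $G$ into $O(\Lambda)$ classes according to the dyadic size of $\xi_v$. Within a pair of classes $(I,J)$, we have $\xi_i\xi_j\le C\Lambda^2\sigma^2/(|I||J|)$. By (3.1), the pair contributes at most $C\Lambda^{-8}\sigma$ if $|I||J|\ge k^2$, and at most $C\Lambda^{-19}k^2$ otherwise. Thus (5.13) implies
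$$\|\Pi\,\mathbf 1_{\mathcal G_\sigma}\|_p\le e^{C\sigma/\Lambda^3}.$$

Take $\sigma=k^2,2k^2,4k^2,\dots$, stopping at the first value that is at least $\nu^2\Lambda^2$. The event $\mathcal G_{k^2}$ contributes at most $e^{Ck^2/\Lambda^3}$ to $\mathbb E\Pi$. For each of the $O(\Lambda)$ later values, Hölder's inequality gives
$$\mathbb E[\Pi;\ \mathcal G_\sigma\setminus\mathcal G_{\sigma/2}]\le\exp\Big(\frac{C\sigma}{\Lambda^3}-\frac\sigma{2(\Lambda+1)}\Big)\le1.$$
The event that none of the $\mathcal G_\sigma$ holds also contributes at most 1, because $\Pi\le e^{C\Lambda\nu^2}$ always. ∎

### 5.8. Proof of Theorem 4.1

Name one allele at each locus. Let $x,y$ be their frequencies, and let $z$ be the frequency of the haplotype they form. Then $\langle xy\rangle=\langle z\rangle=1$. Put
$$h_m=\mathbb EH_m=\langle1-(1-z)^m\rangle,\qquad u_m=\langle xy(1-z)^m\rangle.$$

Let $F(x,y,z)$ be a polynomial in which every monomial involves both alleles. By linearity, (2.2) states that $\langle\mathcal LF\rangle$ and the singleton terms sum to zero. Here
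$$\mathcal L=\sum_{h,h'}x_h(\delta_{hh'}-x_{h'})\partial_h\partial_{h'}+\sum_h\mu_h\partial_h,$$
with $\chi=0$ for the named alleles. We have
$$\mathcal L(1-z)^m=m(1-z)^{m-1}[(m-1+\Theta)z-\rho xy].$$
For $F=1-(1-z)^m$, the singleton terms equal $m\theta$. Therefore
$$h_m-h_{m-1}=\langle z(1-z)^{m-1}\rangle=\frac{\theta+\rho u_{m-1}}{m-1+\Theta}.\tag{5.14}$$

Next, take $F=\psi(xy)(1-z)^m$, where $\psi$ is a polynomial with $\psi(0)=0$. Let $\|\psi\|=\sup_{[0,1]}(|\psi'|+|\psi''|)$. The singleton terms equal $\theta\psi'(0)$, and $|\mathcal L[\psi(xy)]|\le C\|\psi\|(xy+z)$. The cross term in $\mathcal LF$ is at most $2\|\psi\|\,mz(1-z)^{m-1}$ in absolute value, and its bracket is $O(\|\psi\|)$ by (5.14). With $a_m=\rho/(m-1+\Theta)$, it follows that
$$\big\langle\psi(xy)(1-z)^{m-1}(z-a_mxy)\big\rangle=O(\|\psi\|/m^2).\tag{5.15}$$

Fix $n$, and define
$$\psi_m(p)=1-\prod_{j=m+1}^n(1-a_jp),\qquad S_m=\langle\psi_m(xy)(1-z)^m\rangle.$$
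Then $\|\psi_m\|=O(\log^2n)$, $S_n=0$ and $\psi_{m-1}=\psi_m+a_mp(1-\psi_m)$. By (5.15),
$$S_{m-1}-S_m=a_mu_{m-1}+O(m^{-2}\log^2n).$$
Sum this over $m_0<m\le n$, where $m_0=\lceil\log^2n\rceil$. Since $0\le\langle\psi_{m_0}(xy)\rangle-S_{m_0}\le h_{m_0}=O(\log\log n)$, (5.14) gives
$$h_n=\theta\log n+\langle\psi_{m_0}(xy)\rangle+O(\log\log n).$$

The function $\psi_{m_0}(p)$ lies between $1-e^{-p\log n/C}$ and $1-e^{-Cp\log n}$. It therefore remains to show that
$$\langle1-e^{-txy}\rangle\sim\tfrac12\theta_A\theta_B(\log t)^2.\tag{5.16}$$

By the standard Poisson–Dirichlet moment formulas, the number of $A$ alleles with frequency at least $e^{-s}$ has mean $\theta_As+O(1)$ and variance $O(s)$. The same holds at $B$ with $\theta_B$.

Let $Q(s)$ count the allele pairs with $xy\ge e^{-s}$. In logarithmic coordinates, this region is a triangle. Approximating it from inside and outside by rectangles shows that $Q(s)/s^2\to\theta_A\theta_B/2$ in probability. The convergence also holds in $L^1$, because $Q(s)$ is at most the product of the two marginal counts. No independence between the loci is needed. Finally,
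$$\langle1-e^{-txy}\rangle=\int_0^te^{-w}\,\mathbb EQ(\log(t/w))\,dw,$$
and dominated convergence gives (5.16). ∎

### 5.9. Proof of Theorem 4.2

The strategy of finding an iterated logarithm in a binomial transform is that of Flajolet, Gerhold and Salvy (2005).

Suppose that $q(n\mathbf e_{11})=\langle z^n\rangle$ is holonomic. Then so is $h_n=\sum_{j\ge1}(-1)^{j-1}\binom nj\langle z^j\rangle$ [Stanley (1980)], and so is $u_n$, by (5.14). The sequence $u_n$ is nonincreasing. By Theorem 4.1 and (5.14), the sum $\sum_{m\le n}u_m/m$ has order $(\log\log n)^2$. Hence $u_n\to0$, but $u_n$ is not $O(n^{-\eta})$ for any $\eta>0$.

Consider
$$U(t)=t\sum_{n\ge0}u_n(1-t)^n=\Big\langle\frac{xy\,t}{z+(1-z)t}\Big\rangle.$$
This function tends to 0 as $t\downarrow0$. It is bounded and holomorphic in the sector $|\arg t|<\pi/4$, $|t|<1/2$. With $t=e^{-s}$, all its derivatives in $s$ are therefore bounded as $s\to\infty$.

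Holonomicity gives an equation $\sum_jp_j(t)\,\partial_s^jU=0$ with polynomial coefficients. After dividing by a power of $t$, we may assume that some $p_j(0)\ne0$. Thus $\sum_jp_j(0)\partial_s^jU=O(e^{-s})$.

By variation of constants, $U$ is an exponential polynomial in $s$ plus $O(e^{-s/2})$. An exponential polynomial that tends to zero does so exponentially fast. Hence $U(t)=O(t^\eta)$ for some $\eta>0$. By monotonicity, $u_n\le CU(1/n)=O(n^{-\eta})$, a contradiction. ∎

## Appendix: Proof of Lemma 3.1

Let $U=D^{C_0}$ for a large integer constant $C_0$, and put $d=U^3$ and $J=20d$. Define the entire function
$$g_J(u)=\sum_{a<J}\sum_{l\le a+D}\gamma_{a,l}\,e^{-au}u^l.$$
If $C_1$ is large enough, the data determine $g_J(\log t)$ to within $2T^{-10d}$ for $t=T,\dots,T+2d$. We first continue $g_J$ to $u$ of order $U$, and then separate its terms.

*Step 1: continuation.* On the disc with diameter $[\log T-1,\log T+2U]$, the coefficient bounds give $|g_J|\le B:=U^{CD}$. Map this disc to the unit disc by
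$$\frac{1+\zeta}{1-\zeta}=\frac{1+x}{1-x/(2U)},\qquad x=u-\log T,$$
and write $h(\zeta)=g_J(u)$. The $2d+1$ data points map into $[0,1/16]$, with spacing at least $1/(CT)$. The interval $[\log T,U]$ maps into $[0,1-1/(2U)]$.

Let $I$ be the polynomial of degree at most $2d$ that interpolates $h$ at the data points. Hermite's remainder formula gives $|h-I|\le B\,8^{-2d-1}(16/15)^{2d+2}$ on $|\zeta|=1/16$. By Cauchy's estimate, the Taylor coefficients of $I$ and $h$ up to degree $d$ differ by at most $B2^{-d}$. The errors in the data change the coefficients of $I$ by at most $T^{-d}$.

The computed interpolant, truncated at degree $d$, therefore approximates $h$ on $[0,1-1/(2U)]$ with error at most
$$(d+1)(B2^{-d}+T^{-d})+2UBe^{-d/(2U)}\le2^{-(D+1)U}.$$

*Step 2: separation.* Evaluate this approximation at $u=(U+j)\log2$, for $0\le j<(D+1)(2D+1)$. The terms of $g_J$ with $a>D$ contribute at most $2^{-(D+1)U}U^{CD}$. The other terms sum to $\sum_{a\le D}2^{-aj}Q_a(j)$, where
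$$Q_a(j)=2^{-aU}\sum_l\gamma_{a,l}\,[(U+j)\log2]^l$$
is a polynomial of degree at most $2D$.

The coefficients of the $Q_a$ solve a confluent Vandermonde system with matrix $(2^{-aj}j^l)$. This matrix is invertible, rational, of bit size polynomial in $D$, and independent of $U$. Its inverse thus has norm at most $2^{D^{C_3}}$ for an absolute constant $C_3$. Passing from the $Q_a$ to the $\gamma_{a,l}$ multiplies errors by at most $2^{DU}U^{CD}$.

The final error is at most $2^{D^{C_3}-U}U^{CD}$, which is less than $2^{-D}$ when $C_0>\max(C_3,2)$ and $D$ is large. Every step requires only polynomially many digits and operations. ∎
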